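\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Main Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}

\title{Counting the relative equilibria in the PCR4PB by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with no computer assistance, that the planar, circular, restricted 4-body problem has 8, 9 or 10 relative equilibria for every choice of positive masses, and that all three numbers occur. The main step is to show, by the Cauchy--Schwarz inequality, that at most one equilibrium inside the triangle of primaries can fail to be a non-degenerate saddle.
\end{abstract}

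\setlength{\parindent}{0cm}
\setlength{\parskip}{1.5ex}

\section{Introduction}

Hampton and Moeckel \cite{HM} proved that four positive masses have finitely many relative equilibria, up to symmetry, and Tomar \cite{Tomar} has recently shown that each cyclic order of the bodies gives exactly one convex configuration. A complete count is available in a limiting case, the planar, circular, restricted 4-body problem (PCR4PB). Here three primaries rotate as one of Lagrange's equilateral triangles, and the fourth body has zero mass.

In 1944, Pedersen \cite{Pedersen} found by partly numerical methods that the fourth body has 8, 9 or 10 equilibrium positions. His findings were supported by the work of Sim\'o \cite{Simo}, Gannaway \cite{Gannaway} and Arenstorf \cite{Arenstorf}; see \cite{ZA} for a survey. Leandro \cite{Leandro} settled the convex and the symmetric configurations, and Kulevich, Roberts and Smith \cite{KRS} obtained the upper bound 196 for all masses.

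The first complete proof of Pedersen's count is due to Barros and Leandro \cite{BL1,BL2}, and rests on computer algebra with very large polynomials. Figueras, Tucker and Zgliczy\'nski \cite{FTZ} gave a second proof, using interval arithmetic. It examines millions of boxes in the space of positions and masses, and requires a separate perturbation analysis for small masses. We know of no earlier proof that can be checked without a computer.

In this paper we give such a proof. Instead of locating the bifurcations, we fix the masses and compare two equilibria with each other. The argument is the same for all masses, however small. Apart from calculus and linear algebra, it uses the additivity of winding numbers, and the fact that a proper local diffeomorphism from a connected surface to a simply connected one is bijective.

Several ingredients are known, although we derive everything that we use. The barycentric form of the equations goes back to Dziobek \cite{Dziobek}. The division into seven regions, and the idea of treating the masses as functions of the position, come from the line of work \cite{Pedersen,Arenstorf,BL1,BL2}. The count outside the triangle (Theorem~\ref{thm:outside}) is a result of \cite{Leandro,BL1,BL2}. Index counting is a standard tool for such potentials, and the Lyapunov--Schmidt reduction is also used in \cite{FTZ}. What we believe to be new is the comparison of two equilibria in Lemma~\ref{lem:compare}, together with the elementary estimates that replace the machine computations.

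\section{Formulating the problem}

Let the primaries $p_1,p_2,p_3\in\R^2$ span an equilateral triangle with unit sides, and let their masses belong to the open simplex
\[
\calM=\{m\in\R^3\colon m_1,m_2,m_3>0,\ m_1+m_2+m_3=1\}.
\]
For a point $z$ other than the primaries we write
\[
r_i=\|z-p_i\|,\qquad s_i=r_i^2,\qquad e_i=(z-p_i)/r_i .
\]
With $c=\sum m_ip_i$, the relative equilibria are the critical points of the amended potential
\[
V(z;m)=\frac12\|z-c\|^2+\sum_{i=1}^3\frac{m_i}{r_i}.
\]

\begin{problem}
Given $m\in\calM$, count the critical points of $V(\cdot\,;m)$.
\end{problem}

Set
\[
y_i=m_i(r_i^{-3}-1),\qquad \lambda=y_1+y_2+y_3 .
\]
Since $z-c=\sum m_i(z-p_i)$, the gradient and the Hessian of $V$ are
\begin{equation}\label{eq:derivatives}
\nabla V=-\sum y_i(z-p_i),\qquad H=-\lambda I+3\sum m_ir_i^{-3}e_ie_i^\top .
\end{equation}
The trace of $H$ is $2+\sum m_ir_i^{-3}>0$, so there are only two kinds of critical points. If $H$ has a negative eigenvalue, then $\det H<0$, and we call the point a \emph{saddle}. Otherwise $H\ge0$, and we call it \emph{semidefinite}. Note that all degenerate critical points are semidefinite.

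\subsection{Barycentric coordinates}

Write $z=\sum x_ip_i$ with $\sum x_i=1$, and let $\theta_{ij}$ be the angle between $e_i$ and $e_j$. For $\{i,j,k\}=\{1,2,3\}$ we have
\begin{gather}
s_i=x_j^2+x_jx_k+x_k^2=(1-x_i)^2-x_jx_k,\label{eq:s}\\
3x_i=1+s_j+s_k-2s_i,\label{eq:x}\\
\cos\theta_{ij}=\frac{s_i+s_j-1}{2r_ir_j},\qquad \sin^2\theta_{ij}=\frac{3x_k^2}{4s_is_j}.\label{eq:angles}
\end{gather}
Indeed, (\ref{eq:s}) follows from $z-p_i=x_j(p_j-p_i)+x_k(p_k-p_i)$. The two sides of (\ref{eq:x}) are affine in $z$ and agree at the primaries. Finally, (\ref{eq:angles}) expresses the law of cosines and the fact that the triangle $zp_ip_j$ has area $\frac{\sqrt3}{4}|x_k|$.

The three vectors $z-p_i$ span the plane. Therefore
\begin{equation}\label{eq:relation}
\sum\xi_i(z-p_i)=0\quad\Longleftrightarrow\quad \xi\in\R^3\text{ is a multiple of }x=(x_1,x_2,x_3).
\end{equation}
For such $\xi$ and any $q\in\R^2$, expanding the squares gives Leibniz's identity
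\begin{equation}\label{eq:leibniz}
\sum\xi_i\big(\|q-p_i\|^2-s_i\big)=\|q-z\|^2\sum\xi_i .
\end{equation}

\subsection{The configuration space}

Consider the open set
\[
\calU=\{z\in\R^2\colon x_i(1-r_i)>0\text{ for }i=1,2,3\}.
\]
It contains no primary. It is bounded, since at each of its points some $x_i$ is positive, and then $r_i<1$.

\begin{lemma}\label{lem:regions}
Every critical point lies in $\calU$, and satisfies $y=\lambda x$ with $\lambda>0$.
\end{lemma}

\begin{proof}
By (\ref{eq:derivatives}) and (\ref{eq:relation}), $y=\lambda x$. Taking $\xi=x$ in (\ref{eq:leibniz}), with $q$ the centroid of the triangle, we find $\sum x_is_i\le\frac13$, so $\sum x_i(1-s_i)>0$. Also $\sum y_i(1-s_i)>0$, because each term is non-negative and no point of the plane has $r_1=r_2=r_3=1$. Hence $\lambda>0$, and $x_i$ has the sign of $1-r_i$. If both vanished, (\ref{eq:s}) would give $x_jx_k=0$, and $z$ would be a primary.
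\end{proof}

The signs of the $x_i$ split $\calU$ into seven disjoint, non-empty, connected open regions.
\begin{itemize}
\item The open triangle $T$, where all $x_i>0$.
\item Three sectors $S_i$, where $x_j,x_k<0$. Here $r_j,r_k>1$ follows from (\ref{eq:s}), so $S_i$ is a sector of the unit disk centered at $p_i$.
\item Three edge regions $E_i$, where $x_i<0<x_j,x_k$ and $r_j,r_k<1<r_i$. In polar coordinates about $p_i$, with the angle $\varphi$ measured from the bisector of $T$, this is the set $|\varphi|<\frac\pi6$, $1<r_i<2\cos(|\varphi|+\frac\pi6)$.
\end{itemize}

At a critical point, Lemma~\ref{lem:regions} removes the masses from the Hessian:
\begin{equation}\label{eq:hessian}
\lambda^{-1}H=-I+\sum w_ie_ie_i^\top,\qquad w_i=\frac{3x_i}{1-r_i^3}>0 .
\end{equation}
In particular, if $v$ is a unit vector orthogonal to $e_k$, then (\ref{eq:angles}) gives
\begin{equation}\label{eq:test}
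\lambda^{-1}v^\top Hv=-1+\frac{3}{4s_k}\Big(\frac{w_i}{s_i}\,x_j^2+\frac{w_j}{s_j}\,x_i^2\Big).
\end{equation}

\subsection{The mass map}

Define the smooth map $\mu\colon\calU\to\calM$ by normalizing the three positive numbers $x_i/(r_i^{-3}-1)$ to have sum one. By Lemma~\ref{lem:regions} and (\ref{eq:relation}), the critical points of $V(\cdot\,;m)$ are exactly the points of $\mu^{-1}(m)$. Differentiating the identity $\nabla V(z;\mu(z))=0$ in a direction $v$, we see that
\begin{equation}\label{eq:kernel}
D\mu(z)v=0\quad\Longrightarrow\quad Hv=0 .
\end{equation}

\begin{lemma}\label{lem:proper}
The restriction of $\mu$ to each of the seven regions is proper.
\end{lemma}

\begin{proof}
Let $z_n$ be a sequence in one region with $\mu(z_n)\to m\in\calM$. A subsequence converges to some $z\in\R^2$. If $z$ were a primary, exactly one term of $\nabla V(z_n;\mu(z_n))=0$ would be unbounded along this subsequence, which is impossible. So $z$ is a critical point for $m$, and lies in $\calU$. As the regions are open and disjoint, it lies in the same region as the $z_n$.
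\end{proof}

\section{General strategy and key results}\label{sec:strategy}

Our goal is the following theorem.

\begin{theorem}[Barros and Leandro]\label{thm:main}
For every $m\in\calM$, the potential $V(\cdot\,;m)$ has 8, 9 or 10 critical points, degenerate ones included. Each of these numbers occurs.
\end{theorem}

\begin{rem}
In \cite{FTZ} the theorem is stated for $m_1\le m_2\le m_3$, and the points are counted in the annulus $\frac13\le r_3\le2$. This is the same count. Indeed, $r_3<2$ on $\calU$. If $r_3\le\frac13\le m_3$, then $r_1,r_2\in[\frac23,\frac43]$ and
\[
|y_3|r_3\ge\tfrac{26}{9}>\tfrac{19}{12}\ge|y_1|r_1+|y_2|r_2,
\]
so $\nabla V\ne0$.
\end{rem}

We deduce Theorem~\ref{thm:main} from two results, one for the outside of the triangle and one for the inside.

\begin{theorem}\label{thm:outside}
Let $m\in\calM$.
\begin{itemize}
\item[(a)] Each sector $S_i$ contains exactly one critical point, and it is a saddle.
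\item[(b)] Each edge region $E_i$ contains exactly one critical point, and it is a non-degenerate minimum.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:inside}
For every $m\in\calM$, the triangle $T$ contains at most one semidefinite critical point.
\end{theorem}

Theorem~\ref{thm:outside} forces the indices of the critical points in $T$ to add up to $-2$. By Theorem~\ref{thm:inside}, all of these points but at most one have index $-1$, and we will see that the exception has index $-1$, $0$ or $1$. So $T$ contains 2, 3 or 4 critical points.

\section{Analytic techniques}

This section contains the three lemmas that make up the proof of Theorem~\ref{thm:inside}.

\subsection{Comparing two critical points}

\begin{lemma}\label{lem:compare}
Let $z\ne z'$ be critical points in $T$ for the same masses, and let primes denote quantities evaluated at $z'$. Put
\[
\rho_i=y_i'/y_i,\qquad t_i=(r_i/r_i')^{5/2},\qquad \omega_i=\rho_i/t_i,
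\]
and assume that
\begin{equation}\label{eq:condition}
(\omega_i+\omega_i^{-1})^2\le2(\rho_i+\rho_i^{-1})\qquad(i=1,2,3).
\end{equation}
Then $z$ and $z'$ are not both semidefinite.
\end{lemma}

\begin{proof}
Suppose that they are. All $y_i$ and $y_i'$ are positive. For positive weights $h=(h_1,h_2,h_3)$, consider the Gram determinant of $y$ and $y'$:
\begin{equation}\label{eq:gram}
\begin{split}
G(h)&=\Big(\sum h_iy_i^2\Big)\Big(\sum h_iy_i'^2\Big)-\Big(\sum h_iy_iy_i'\Big)^2\\
&=\sum_{i<j}h_ih_j(y_iy_j'-y_jy_i')^2 .
\end{split}
\end{equation}
For a suitable choice of weights, we compute $G$ from the critical equations and bound it from above using the Hessians.

\emph{Step 1: the critical equations.} Write $a_i=r_i$, $b_i=r_i'$, and choose
\[
n_i=\frac{a_i^3b_i^3(a_i+b_i)}{m_i(a_i^2+a_ib_i+b_i^2)},\qquad\text{so that}\qquad n_i(y_i'-y_i)=s_i-s_i' .
\]
Introduce the positive numbers
\[
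L=\|z-z'\|^2,\qquad P=\lambda L,\qquad P'=\lambda'L,\qquad C=\sum n_iy_iy_i' .
\]
By (\ref{eq:leibniz}), $\sum y_i(s_i'-s_i)=P$ and $\sum y_i'(s_i-s_i')=P'$. In other words,
\begin{equation}\label{eq:norms}
\sum n_iy_i^2=C+P,\qquad \sum n_iy_i'^2=C+P',
\end{equation}
and therefore
\begin{equation}\label{eq:exact}
G(n)=C(P+P')+PP' .
\end{equation}

\emph{Step 2: the Hessians.} For $a,b>0$ we have $a^2+ab+b^2\ge\frac34(a+b)^2\ge\frac32(a+b)\sqrt{ab}$. Hence $n_i\le2(a_ib_i)^{5/2}/(3m_i)$, that is,
\begin{equation}\label{eq:weights}
n_it_i\le\frac{2a_i^5}{3m_i},\qquad \frac{n_i}{t_i}\le\frac{2b_i^5}{3m_i}.
\end{equation}
Since $z$ is semidefinite, (\ref{eq:derivatives}) shows that the matrix
\[
Q=3\sum m_ia_i^{-5}(z-p_i)(z-p_i)^\top
\]
satisfies $Q\ge\lambda I$. Let
\[
\zeta=\lambda'Q^{-1}(z-z'),\qquad \xi_i=3m_ia_i^{-5}(z-p_i)^\top\zeta .
\]
By (\ref{eq:weights}),
\[
\sum n_it_i\xi_i^2\le2\zeta^\top Q\zeta=2\lambda'^2(z-z')^\top Q^{-1}(z-z')\le2\lambda'^2L/\lambda .
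\]
Moreover, as $z'$ is critical,
\[
\sum\xi_i(z-p_i)=Q\zeta=\lambda'(z-z')=\sum y_i'(z-p_i).
\]
By (\ref{eq:relation}), $\xi-y'$ is a multiple of $y$, so replacing $y'$ by $\xi$ does not change (\ref{eq:gram}). With products and quotients of weights taken componentwise, we conclude that
\[
G(nt)\le X\cdot2\lambda'^2L/\lambda,\qquad\text{where}\quad X=\sum n_it_iy_i^2 .
\]
Exchanging the roles of $z$ and $z'$ gives
\[
G(n/t)\le X'\cdot2\lambda^2L/\lambda',\qquad\text{where}\quad X'=\sum n_it_i^{-1}y_i'^2 .
\]

\emph{Step 3: the contradiction.} The Cauchy--Schwarz inequality, applied to the last sum in (\ref{eq:gram}), yields
\[
G(n)^2\le G(nt)\,G(n/t)\le4PP'XX'\le PP'(X+X')^2 .
\]
Now $X+X'=\sum n_iy_iy_i'(\omega_i+\omega_i^{-1})$. Using Cauchy--Schwarz again, followed by (\ref{eq:condition}) and (\ref{eq:norms}), we get
\begin{align*}
(X+X')^2&\le C\sum n_iy_iy_i'(\omega_i+\omega_i^{-1})^2\\
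&\le2C\sum n_i(y_i^2+y_i'^2)=2C(2C+P+P').
\end{align*}
Thus $G(n)^2\le2CPP'(2C+P+P')$. But (\ref{eq:exact}) gives
\[
G(n)^2-2CPP'(2C+P+P')=C^2(P-P')^2+(PP')^2>0 . \qedhere
\]
\end{proof}

\subsection{A scalar inequality}

Condition (\ref{eq:condition}) involves only the two distances $r_i$ and $r_i'$. It holds when neither is too close to one.

\begin{lemma}\label{lem:scalar}
Let $0<a^3,b^3\le\frac{16}{25}$, and put $\rho=(b^{-3}-1)/(a^{-3}-1)$ and $\omega=\rho\,(b/a)^{5/2}$. Then $(\omega+\omega^{-1})^2\le2(\rho+\rho^{-1})$.
\end{lemma}

\begin{proof}
The claim is symmetric in $a$ and $b$, and trivial for $a=b$, so let $a>b$. Put $A=1-a^3$ and $B=1-b^3$, so that $\frac9{25}\le A<B<1$ and $\omega=(B/A)\sqrt{a/b}$. We must show that $(\omega-\omega^{-1})^2\le2(\rho+\rho^{-1}-2)$. Here
\[
\omega-\omega^{-1}=\frac{aB^2-bA^2}{AB\sqrt{ab}},\qquad \rho+\rho^{-1}-2=\frac{(a^3-b^3)^2}{a^3b^3AB},
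\]
so the claim is equivalent to
\[
F:=\frac{ab\,(aB^2-bA^2)}{a^3-b^3}\le\sqrt{2AB}.
\]
Since $aB^2-bA^2=(a-b)AB+(B-A)(aB+bA)$ and $B-A=a^3-b^3$, we have
\[
F=\frac{ab\,AB}{a^2+ab+b^2}+ab(aB+bA)\le\frac{AB}3+a^3B+b^3A=A+B-\frac53AB .
\]
The inequality uses $a^2+ab+b^2\ge3ab$ and $(a-b)(a^2B-b^2A)\ge0$. Finally, with $R=\sqrt{B/A}\in[1,\frac53]$,
\[
\frac{F}{\sqrt{AB}}\le R+\frac1R-\frac53AR\le\frac{2R}{5}+\frac1R=\frac75-\frac{(R-1)(5-2R)}{5R}\le\frac75<\sqrt2 . \qedhere
\]
\end{proof}

\subsection{An exclusion result}

\begin{lemma}\label{lem:exclusion}
A semidefinite critical point in $T$ satisfies $x_i>\frac7{72}$ and $r_i^3<\frac{16}{25}$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Relabel so that $x_1\le x_2\le x_3$. By (\ref{eq:x}), $r_1\ge r_2\ge r_3$, and $r_2\ge\frac12$ since $r_2+r_3\ge1$. From $(x_2-x_1)(x_3-x_1)\ge0$ we get $x_2x_3\ge x_1(1-2x_1)$. So (\ref{eq:s}) gives
\begin{equation}\label{eq:range}
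\tfrac14\le s_2\le s_1\le1-3x_1(1-x_1).
\end{equation}
The function $\kappa(s)=s-s^{5/2}$ is concave, with $\kappa(\frac14)=\frac7{32}$, $\kappa(\frac34)>\frac14$ and $\kappa(1)=0$. Hence $\kappa(s)\ge\frac7{32}$ on $[\frac14,\frac34]$, and $\kappa(s)\ge1-s$ on $[\frac34,1]$.

Suppose that $x_1\le\frac7{72}$. Then both $\frac7{32}$ and $3x_1(1-x_1)$ are at least $\frac94x_1$, so (\ref{eq:range}) implies $\kappa(s_1),\kappa(s_2)\ge\frac94x_1$. As $w_i/s_i=3x_i/\kappa(s_i)$, formula (\ref{eq:test}) with $k=3$ gives
\[
\lambda^{-1}v^\top Hv=-1+\frac{9}{4s_3}\Big(\frac{x_1x_2^2}{\kappa(s_1)}+\frac{x_2x_1^2}{\kappa(s_2)}\Big)
\le-1+\frac{x_2^2+x_1x_2}{s_3}=-\frac{x_1^2}{s_3}<0,
\]
a contradiction. Therefore $\frac7{72}<x_1\le\frac13$. By (\ref{eq:range}), $s_1<\frac{1273}{1728}<0.74$, and so $r_1^6<0.74^3=0.405224<(\frac{16}{25})^2$.
\end{proof}

\section{Proofs of the key results}

\subsection{Proof of Theorem~\ref{thm:outside}}

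We may take $i=1$. We first find the type of an arbitrary critical point in each of the two regions, and then count.

\emph{The sector $S_1$.} Here $x_1x_3<0$, so $r_2>1+|x_2|$ by (\ref{eq:s}). Thus $r_2^3-1>3|x_2|$, which means $w_2<1$. Likewise $w_3<1$. Since $s_2,s_3>1$ and $s_1>x_2^2+x_3^2$, the right-hand side of (\ref{eq:test}) is negative for $k=1$. The point is a saddle.

\emph{The edge region $E_1$.} Here $s_2,s_3<1<s_1$. By (\ref{eq:hessian}) we must show that $\sum w_ie_ie_i^\top>I$. Write
\[
w_i=\frac{3x_i}{1-s_i}\,\psi(r_i),\qquad \psi(r)=\frac{1+r}{1+r+r^2},
\]
and note that $\psi$ is decreasing, with $\psi(1)=\frac23$ and $\psi(\frac32)>\frac12$.

Assume first that $s_2+s_3>1$. For $i=2,3$, (\ref{eq:x}) gives $3x_i-3(1-s_i)=s_1+s_2+s_3-2>0$, so $w_i>2$. The angle $\theta_{23}$ is acute by (\ref{eq:angles}). It exceeds $\frac\pi3$, since it faces the strictly longest side of the triangle $zp_2p_3$. The eigenvalues $1\pm\cos\theta_{23}$ of $e_2e_2^\top+e_3e_3^\top$ therefore exceed $\frac12$, and the claim follows.

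Assume next that $s_2+s_3\le1$. Then $z$ lies in the closed disk with diameter $p_2p_3$, so $r_1\le\frac12(1+\sqrt3)<\frac32$. The number $3x_i-2(1-s_i)=s_j+s_k-1$ is positive for $i=2,3$ and non-positive for $i=1$. Hence $3x_i/(1-s_i)\ge2$, and $w_i>1$, for all $i$. It remains to show that $N=\sum e_ie_i^\top-I$ is positive semidefinite. Its trace is $1$, and
\[
\det N=\sum_{i<j}\sin^2\theta_{ij}-2=-2\cos\theta_{12}\cos\theta_{13}\cos\theta_{23},
\]
where the second equality says that the Gram determinant of the planar vectors $e_1,e_2,e_3$ vanishes. By (\ref{eq:angles}), the first two cosines are positive and the third is non-positive. So $\det N\ge0$, as required.

\emph{The count.} Every point $z$ of $S_1$ or $E_1$ is critical for the masses $\mu(z)$, and we have just seen that it is non-degenerate. By (\ref{eq:kernel}) and Lemma~\ref{lem:proper}, the restriction of $\mu$ to either region is a proper local diffeomorphism, hence a covering of $\calM$. The region is connected and $\calM$ is simply connected, so this restriction is bijective. \qed

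\subsection{Proof of Theorem~\ref{thm:inside}}

Two distinct semidefinite critical points in $T$ would satisfy (\ref{eq:condition}), by Lemmas~\ref{lem:exclusion} and~\ref{lem:scalar}. This contradicts Lemma~\ref{lem:compare}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main}

The \emph{index} of an isolated critical point is the winding number of $\nabla V$ along a small loop around it. It equals $-1$ at a saddle and $+1$ at a non-degenerate minimum.

\emph{The semidefinite point.} Suppose that $T$ contains a semidefinite critical point $z_0$. Since $H$ has positive trace, there are Cartesian coordinates $(u,v)$ centered at $z_0$ with $V_{vv}(z_0)>0$. By the implicit function theorem, there is an analytic function $\gamma$ such that, near $z_0$, the derivative $V_v$ has the sign of $v-\gamma(u)$. The critical points near $z_0$ correspond to the zeros of the analytic function $g(u)=V_u(u,\gamma(u))$. If $g$ vanished identically, $T$ would contain an arc of critical points, all degenerate, contrary to Theorem~\ref{thm:inside}. Hence $z_0$ is isolated.

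For small $\varepsilon>0$, the curve $v=\gamma(u)$ cuts the boundary of $\{|u|\le\varepsilon,\ |v-\gamma(u)|\le\varepsilon\}$ into two arcs. Along each of them, $\nabla V$ is non-zero and stays in a closed half-plane, so its argument changes by at most $\pi$. The index $\iota$ of $z_0$ is therefore $-1$, $0$ or $1$.

\emph{The count.} The critical set is compact by Lemma~\ref{lem:proper}, and all its points are now known to be isolated, so it is finite. On a large circle $\nabla V$ points outward, and on a small circle around a primary it points inward. Each of these four circles has winding number $1$, so the indices of all critical points add up to $1-3=-2$. By Theorem~\ref{thm:outside}, there are six critical points outside $T$, and their indices cancel.

If $T$ has no semidefinite critical point, it thus contains exactly two saddles. Otherwise it contains $z_0$ and exactly $2+\iota$ saddles. The total number of critical points is $8$ in the first case, and $9+\iota\in\{8,9,10\}$ in the second.

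\emph{All three numbers occur.} The set $K=\{z\colon x_1,x_2,x_3\ge\frac7{72}\}\subset T$ is compact, so $\mu(K)\ne\calM$. For $m\notin\mu(K)$, Lemma~\ref{lem:exclusion} puts us in the first case, and the number is $8$.

For equal masses the centroid is a critical point. By symmetry, its Hessian is a multiple of the identity, and this multiple is positive since the trace is. So $\iota=1$, and the number is $10$.

Finally, on the axis $x_2=x_3=\tau\in(0,\frac12)$ we have $\mu_2=\mu_3$, and the ratio
\[
\frac{\mu_1}{\mu_2}=\frac{1-2\tau}{(\sqrt3\,\tau)^{-3}-1}\cdot\frac{(1-3\tau+3\tau^2)^{-3/2}-1}{\tau}
\]
tends to zero at both ends. Let $m$ be the value of $\mu$ at a point where this ratio is maximal. For these masses, the critical points on the axis are the points where the maximum is attained. They are degenerate by (\ref{eq:kernel}), so there is exactly one, by Theorem~\ref{thm:inside}. The other critical points in $T$ come in mirror pairs. The total number is therefore odd, and equals $9$. \qed

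\section{Conclusions and future work}

The count of relative equilibria in the PCR4PB follows from elementary estimates of the Hessian, one comparison of two equilibria, and a winding number. The argument does not need to know where the bifurcations take place. For the shape and the position of the bifurcation curve, which we have not determined, we refer to \cite{BL1,BL2,FTZ}.

Lemma~\ref{lem:compare} does not use that the triangle is equilateral, and it also applies to the potential $\sum m_i/r_i$ of three positive, non-collinear point charges. With $y_i=m_ir_i^{-3}$, formulas (\ref{eq:derivatives}) and the proof of the lemma are unchanged, all critical points lie in the open triangle, and the planar Hessian has positive trace. Condition (\ref{eq:condition}) now always holds, because $\rho_i=\omega_i^6$. The gradient points inward on a large circle, so its winding number there is again $1$, and the count of Section~\ref{subsec:main} gives 2, 3 or 4 equilibria. Four is the bound that Maxwell proposed for three charges; compare the bound of six non-degenerate equilibria in \cite{GNNS}.

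The comparison depends on (\ref{eq:relation}), which says that four points spanning a plane satisfy only one affine relation. This remains true in the unrestricted 4-body problem, and it would be interesting to know whether its concave relative equilibria can be compared in a similar way.

\end{document}
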